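# Quantum corrections to the Josephson frequency: a convergent expansion for all interaction strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-amplitude Josephson frequency of $N$ bosons in two coupled modes, defined as the gap of the repulsive two-site Bose-Hubbard model. We expand the gap around a quantum pendulum and express every coefficient through Mathieu characteristic values and their derivatives. We prove that the series converges to the exact gap for all $N\ge7$ and all tunneling and interaction strengths. For $N\ge3$, its first $j$ terms have relative error at most $(j+1)!\,[4/(N+1)]^j$, uniformly across the Rabi, Josephson and Fock regimes. Two terms give a closed formula with relative error at most $10/(N+1)^2$, and about $N/4$ terms give exponential accuracy. By comparison, the imbalance-only and phase-only one-loop formulas have errors of order $1/N$ at every fixed interaction parameter, and both fail in the Fock limit.

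## I. Introduction

Two condensates in a double well exchange particles coherently, in a bosonic version of the Josephson effect [1–3]. In the two-mode approximation they are described by

$$\hat H=-J(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)+\frac U2\sum_{i=1,2}\hat a_i^\dagger\hat a_i^\dagger\hat a_i\hat a_i ,\qquad J,U>0 . \tag{1}$$

Mean-field theory gives small oscillations at $\omega_J=2J\sqrt{1+\Lambda}/\hbar$, where $\Lambda=UN/2J$. The quantum counterpart is $\Omega=(E_1-E_0)/\hbar$, with $E_0$ and $E_1$ the two lowest levels of $\hat H$. One distinguishes the Rabi ($\Lambda\lesssim1$), Josephson ($1\ll\Lambda\ll N^2$) and Fock ($\Lambda\gtrsim N^2$) regimes [4].

Corrections to $\omega_J$ were computed from a one-loop effective action for the relative phase in Refs. [5,6]. Hideg, Salvatore and Salasnich [7] recently did the same for the population imbalance. They found numerically that the better choice of variable depends on $\Lambda$.

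Equation (1) is also a uniaxial Lipkin-Meshkov-Glick model with antiferromagnetic coupling. For that family of models, Dusuel and Vidal [8] expanded the gap through order $N^{-3}$ at fixed coupling, and Ref. [9] treats finite-size corrections across the spectrum. Rigorous results at fixed coupling include the leading low-energy spectrum of mean-field spin models [10] and all-order expansions for mean-field bosons [11]. An expansion at fixed $\Lambda$ is not uniform, however: its first correction grows like $\sqrt\Lambda/N$, and it misses the dependence on the parity of $N$ in the Fock regime. The quantum pendulum $-U\partial_\phi^2-JN\cos\phi$ (see, e.g., Ref. [12]) has the opposite defect, since its gap tends to $0$ instead of $2J$ as $U\to0$.

In this paper we construct one expansion that covers all three regimes. We start from the exact phase representation of Anglin, Drummond and Smerzi [13], which belongs to the known correspondence between spin Hamiltonians and quasi-exactly solvable potentials [14,15]. The new results are the expansion, its convergence, and error bounds that do not depend on $J$ or $U$. They are collected in the theorem of Sec. VI.

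## II. From the two-site Hamiltonian to a one-variable problem

Let $c_m$ be the amplitudes of a state in the number basis, with $m=(N_1-N_2)/2$. Put $\lambda=2J/U$ and

$$f(\phi)=\sum_m\binom{N}{N/2+m}^{1/2}c_m\,e^{im\phi}.$$

Up to a constant, $\hat H/U$ acts on $f$ as $-\partial_\phi^2+\lambda\sin\phi\,\partial_\phi-\frac12N\lambda\cos\phi$. Set $x=\sin^2(\phi/2)$ and $f=e^{\lambda x}\psi$. Up to another constant, the operator acting on $\psi$ is the Whittaker-Hill operator of Ref. [13], which we write as

$$h(\kappa)=-\partial_\phi^2+qx-\kappa qx^2, \tag{2}$$

$$q=\nu^2=\lambda(\lambda+N+1),\qquad \kappa=\frac{\lambda}{\lambda+N+1}. \tag{3}$$

We expand in $\kappa$ at fixed $q$. The operator $h(0)$ is a pendulum whose harmonic quantum $U\nu$ is $\hbar\omega_J$ with $N$ replaced by $N+1$. Although $\kappa\to1$ in the Rabi limit, the errors will be controlled by

$$\eta=\frac\kappa\nu=\frac{\sqrt\kappa\,(1-\kappa)}{N+1}\le\frac{2}{3\sqrt3\,(N+1)} . \tag{4}$$

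Reflection symmetry reduces the problem to $L^2(0,\pi)$, with four sectors:

| $N$ | level | $\psi_*$ | $p$ | $s$ | $a(q)$ |
|---|---|---|---|---|---|
| even | $E_0$ | $1$ | $1/2$ | $1$ | $a_0$ |
| even | $E_1$ | $\sin(\phi/2)\cos(\phi/2)$ | $3/2$ | $3$ | $b_2$ |
| odd | $E_0$ | $\cos(\phi/2)$ | $1/2$ | $2$ | $b_1$ |
| odd | $E_1$ | $\sin(\phi/2)$ | $3/2$ | $2$ | $a_1$ |

At each endpoint we impose a Dirichlet condition if $\psi_*$ vanishes there, and a Neumann condition otherwise. The last column lists Mathieu characteristic values in standard notation [16].

In each sector, $K=-\partial_\phi^2-(s-1)^2/4$ annihilates the positive function $\psi_*$, so $K\ge0$. For a function $u(x)$,

$$K(\psi_*u)=\psi_*\left[-x(1-x)u''-(p-sx)u'\right]. \tag{5}$$

For $n=0,1,\dots$, let $\lambda_n>0$ solve $\lambda_n(\lambda_n+s+2n)=q$, and put $\kappa_n=\lambda_n^2/q$. These numbers decrease with $n$. For $v_k=\psi_*e^{-\lambda_nx}x^k$, Eq. (5) gives

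$$\Big[h(\kappa_n)-\tfrac{(s-1)^2}{4}\Big]v_k=-k(k-1+p)v_{k-1}+\big[k(k-1+s)+(2k+p)\lambda_n\big]v_k+2(n-k)\lambda_nv_{k+1}. \tag{6}$$

The span of $v_0,\dots,v_n$ is therefore invariant. It contains $n+1$ eigenfunctions, each with at most $n$ zeros in $(0,\pi)$. By Sturm's oscillation theorem, these are the lowest $n+1$ eigenfunctions of the sector.

When $s+2n=N+1$, $\kappa_n$ is the physical value (3), and this span is the image of the even or odd states of $\hat H$. In the number basis, $\hat H$ is tridiagonal with negative off-diagonal entries. Its ground state is thus even, and its first excited state, which has one sign change, is odd.

Let $e(\kappa)$ be the lowest eigenvalue of $h(\kappa)$ in a sector, and let $-$ and $+$ label the sectors of $E_0$ and $E_1$. We have shown that

$$\hbar\Omega=U\Delta,\qquad \Delta=e^+(\kappa)-e^-(\kappa). \tag{7}$$

From now on $N\ge3$, so that $\kappa\le\kappa_1$ in both sectors.

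## III. Corrections via hypervirial relations

Write the Taylor series of $e(\kappa)$ at $\kappa=0$ as $\sum_je_j(q)\kappa^j$. The substitution $\phi=\pi-2y$ turns the eigenvalue equation of $h(0)$ into Mathieu's equation, and gives

$$e_0=\tfrac14\,[a(q)+2q]. \tag{8}$$

The higher coefficients follow from the hypervirial method [17]. Let $W=qx-\kappa qx^2$ and let $\psi$ be the normalized eigenfunction. The density $w=\psi^2$ extends to a smooth, even, $2\pi$-periodic function obeying $w'''=4(W-e)w'+2W'w$. Multiply by $x^n\sin\phi$ and integrate over a period. The moments $m_n=\langle x^n\rangle$ then satisfy, for $n\ge0$,

$$\begin{aligned}(4n+6)(1+\kappa)q\,m_{n+2}-(4n+8)\kappa q\,m_{n+3}={}&(n+1)\big[4(q+e)-(n+1)^2\big]m_{n+1}\\&-(2n+1)\big(2e-n^2-n-\tfrac12\big)m_n-n\big(n^2-\tfrac14\big)m_{n-1}.\end{aligned} \tag{9}$$

The Hellmann-Feynman theorem gives $\partial_\kappa e=-qm_2$ and $\partial_qe=m_1-\kappa m_2$. Denote the coefficient of $\kappa^j$ in $m_n$ by $m_n^{(j)}$, and let primes now denote $q$-derivatives. Then

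$$m_1^{(j)}=e_j'-je_j/q,\qquad e_{j+1}=-q\,m_2^{(j)}/(j+1).$$

These relations close. Given $e_0,\dots,e_j$ and the moments through order $j-1$, we know $m_1^{(j)}$. Equation (9) then yields $m_2^{(j)},m_3^{(j)},\dots$ in turn, and hence $e_{j+1}$. Every $e_j$ is thus a polynomial in $q$, $1/q$, $a$ and the first $j$ derivatives of $a$. The first two are

$$e_1=-\tfrac16\big[(4q+4e_0-1)e_0'-2e_0+\tfrac12\big]=-\frac{(a+6q-1)\,a'}{24}-\frac q3, \tag{10}$$

$$e_2=-\tfrac1{12}\big[(4q+4e_0-1)(e_1'-e_1/q)+4e_1(e_0'+1)+8qm_3^{(0)}\big], \tag{11}$$

where $10qm_3^{(0)}=-8(q+e_0-1)e_1/q-(6e_0-\frac{15}2)e_0'-\frac34$.

## IV. Uniform estimates for the pendulum

Let $\psi_0$ be the normalized ground state of $h(0)$ in a sector, and let $Q$ project onto its orthogonal complement. Define

$$X=\nu x,\qquad \varepsilon=e_0-(s-1)^2/4 .$$

Then $h(\kappa)-e_0=K+\nu X-\kappa X^2-\varepsilon$.

### A. Lowest levels

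Put $c=s-(p+1)/2>0$ and let $\ell>0$ solve $\ell(\ell+c)=q$. We claim that

$$\varepsilon\le pq/s,\qquad \varepsilon\le p\ell\le p\nu . \tag{12}$$

The first bound comes from the trial function $\psi_*$. For the second, take $\chi=\psi_*\exp(2\ell\sqrt{1-x})$. Since $s-p-\frac12\in\{0,1\}$, Eq. (5) gives

$$\frac{K\chi}{\chi}=-\ell^2x+\ell\Big[p\sqrt{1-x}-\frac{(s-p-\frac12)\,x}{\sqrt{1-x}}\Big]\le p\ell-(\ell^2+c\ell)x=p\ell-qx .$$

The function $\chi$ is in the form domain, and the boundary term $[\chi\,\partial_\phi\chi]_0^\pi$ is nonpositive. The variational principle gives the claim.

Because $e(\kappa)$ decreases with $\kappa$, Eq. (6) with $n=0$ gives $e(\kappa)\ge(s-1)^2/4+p\lambda_0$. We use this for $e^+$, and Eq. (12) for $e^-\le e_0^-$.

For even $N$, this gives

$$\Delta\ge\tfrac32\sqrt{\nu^2+\tfrac94}-\tfrac54-\tfrac\nu2\ge\max\big(0.7\,\nu,\ \nu-\tfrac54\big).$$

Here we used the elementary inequality $A\sqrt{\nu^2+b^2}-B\nu\ge b\sqrt{A^2-B^2}$ for $A>B\geq0$.

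For odd $N$, we have $\lambda_0=\sqrt{\nu^2+1}-1$. In the sector of $E_0$, $\ell(\ell+\frac54)=\lambda_0(\lambda_0+2)$, so $\ell\le\frac85\lambda_0$ and $\Delta\ge(\frac32-\frac45)\lambda_0$. For both parities, therefore,

$$\Delta\ge0.7\,\big(\sqrt{\nu^2+1}-1\big). \tag{13}$$

### B. Separation from the higher levels

By Eq. (6) with $n=1$, the two lowest eigenvalues of $h(\kappa_1)-(s-1)^2/4$ sum to $2(p+1)\lambda_1+s$. Ky Fan's principle [18] states that the sum of the expectation values in any two orthonormal vectors is at least this number.

Take $\psi_0$, whose expectation value is at most $\varepsilon$, and any unit vector orthogonal to it. On the range of $Q$ we obtain, for every real $\kappa\le\kappa_1$,

$$Q\,[h(\kappa)-e_0]\,Q\ge\Gamma\equiv2(p+1)\lambda_1+s-2\varepsilon . \tag{14}$$

We claim that

$$\Gamma\ge\max\big(\nu/2,\ 2\nu-19/2\big). \tag{15}$$

Write $\lambda_1=\sqrt{\nu^2+b^2}-b$ with $b=1+s/2$. The second bound follows from $\lambda_1\ge\nu-b$ and $\varepsilon\le p\nu$. For the first there are three cases.

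- If $p=\frac12$, then $\Gamma-\nu/2\ge3\sqrt{\nu^2+b^2}-\frac32\nu-3b+s\ge s-0.41b>0$.
- If $p=\frac32$ and $\nu\le1$, then $\Gamma\ge s-3q/s\ge\frac12\ge\nu/2$.
- If $p=\frac32$ and $\nu\ge1$, then $c\ge\frac34$ implies $\ell\le\nu-0.3$. Hence $\Gamma-\nu/2\ge5\sqrt{\nu^2+b^2}-\frac72\nu-5b+s+0.9\ge s+0.9-1.43b$, which is positive for $s=2,3$.

### C. Localization

Suppose that $[h(0)-e_0]\chi=\zeta$, with $\chi$ and $\zeta$ real. For $g=X^k$, with $k=0$ or $k\ge\frac12$, integration by parts gives

$$\langle g^2\chi,K\chi\rangle=\langle g\chi,Kg\chi\rangle-\|\chi\,\partial_\phi g\|^2\ge-k^2\nu\,\|X^{k-1/2}\chi\|^2 ,$$

because $(\partial_\phi x)^2=x(1-x)\le x$. Since $\varepsilon\le\frac32\nu$, it follows that

$$\|X^{k+1/2}\chi\|^2\le\tfrac32\|X^k\chi\|^2+k^2\|X^{k-1/2}\chi\|^2+\nu^{-1}\langle X^{2k}\chi,\zeta\rangle . \tag{16}$$

First take $\chi=\psi_0$ and $k=n/2$. The moments $\mu_n=\langle\psi_0,X^n\psi_0\rangle$ obey $\mu_{n+1}\le\frac32\mu_n+\frac{n^2}4\mu_{n-1}$. Thus $\mu_1,\dots,\mu_4$ are at most $\frac32,\frac52,\frac{21}4,\frac{27}2$. Using also $X\le\nu$, we get

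$$\mu_2\le\tfrac52,\qquad \|X^2\psi_0\|\le\sigma\equiv\min\big(\sqrt{27/2},\ \nu^2\big)<3.7 . \tag{17}$$

Next take $k=n-\frac12$ with $n\ge1$. Apply the Cauchy-Schwarz inequality to the first and last terms on the right of Eq. (16). Since $y^2\le Ay+B^2$ implies $y\le A+B$ for $A,B\ge0$, we find

$$\|X^n\chi\|\le(n+1)\|X^{n-1}\chi\|+\nu^{-1}\|X^{n-1}\zeta\| . \tag{18}$$

The reduced resolvent $R=Q[h(0)-e_0]^{-1}Q$ has norm at most $2/\nu$ by Eqs. (14) and (15). Equation (18) with $n=1$ then gives

$$\|RX\|=\|XR\|\le5/\nu . \tag{19}$$

## V. Remainder and convergence of the expansion

### A. Growth of the coefficients

Normalize the ground state of $h(\kappa)$ by $\langle\psi_0,\psi\rangle=1$. Its Taylor coefficients $\psi_j$, $j\ge1$, are orthogonal to $\psi_0$ and satisfy

$$[h(0)-e_0]\psi_j=X^2\psi_{j-1}+\sum_{i=1}^je_i\psi_{j-i},\qquad e_j=-\langle X^2\psi_0,\psi_{j-1}\rangle . \tag{20}$$

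We prove a factorial bound of the kind familiar from the anharmonic oscillator [19], here uniform in $\nu$:

$$T_{n,j}\equiv\nu^j\|X^n\psi_j\|\le(5/4)^n\,10^j\,(n+j+1)! . \tag{21}$$

We will use, for integers $m\ge3$,

$$\sum_{i=2}^{m-2}\binom mi^{-1}\le\frac{2(m-3)}{m(m-1)}\le\frac15 . \tag{22}$$

The proof of Eq. (21) is by induction on $j$ and, at fixed $j$, on $n$. For $j=0$ it follows from Eq. (18). Let $j\ge1$, and note that $\nu^{i-1}|e_i|\le\sigma T_{0,i-1}$.

For $n=0$, apply $R$ to Eq. (20) and use Eq. (19):

$$T_{0,j}\le5T_{1,j-1}+2\sigma\sum_{i=1}^{j-1}T_{0,i-1}T_{0,j-i}.$$

Equation (22) implies $\sum_{i=1}^{j-1}\binom{j+1}{i}^{-1}\le\frac9{20}$. The right side is therefore at most $(\frac58+0.74\cdot\frac9{20})\,10^j(j+1)!$, and the bracket is less than one.

For $n\ge1$, Eqs. (18) and (20) give

$$T_{n,j}\le(n+1)T_{n-1,j}+T_{n+1,j-1}+\sigma\sum_{i=1}^jT_{0,i-1}T_{n-1,j-i}.$$

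Put $m=n+j$. We have $n+1\le m$ and $\sum_{i=1}^{m-1}\binom mi^{-1}<1$. The first and third terms together are then at most $(m+0.37)(5/4)^{n-1}10^jm!$, which is less than $\frac45$ of the bound (21). The second term is at most $\frac18$ of that bound. This completes the induction.

### B. Remainder

For $0<\kappa\le\kappa_1$ and $j\ge1$, define the exact remainders by

$$\psi=\sum_{i<j}\kappa^i\psi_i+\kappa^jr_j,\qquad e(\kappa)=\sum_{i<j}\kappa^ie_i+\kappa^j\rho_j .$$

Insert these in the eigenvalue equation and subtract Eq. (20) order by order. This gives

$$[h(\kappa)-e(\kappa)]\,r_j=X^2\psi_{j-1}+\sum_{i=0}^{j-1}\rho_{j-i}\psi_i,\qquad \rho_{j+1}=-\langle X^2\psi_0,r_j\rangle . \tag{23}$$

The vector $r_j$ is orthogonal to $\psi_0$. Since $e(\kappa)\le e_0$, Eq. (14) shows that $Q[h(\kappa)-e(\kappa)]Q\ge\Gamma$. With $\xi=QX^2\psi_0$, the case $j=1$ yields

$$\rho_2=-\big\langle\xi,\{Q[h(\kappa)-e(\kappa)]Q\}^{-1}\xi\big\rangle,\qquad -\sigma^2/\Gamma\le\rho_2\le0 . \tag{24}$$

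Now take the physical $\kappa$ and set $P_j=\nu^{j-1}|\rho_j|$. We have $\rho_1=-\mu_2+\kappa\rho_2\le0$ and $\mu_2\le\sigma$, while $\eta<0.0963$ for $N\ge3$. Hence

$$P_1\le\sigma+2\sigma^2\eta\le1.72\,\sigma<20/3 . \tag{25}$$

For general $j$, projecting Eq. (23) with $Q$ gives

$$P_{j+1}\le2\sigma\Big(T_{2,j-1}+\sum_{i=1}^{j-1}P_{j-i}T_{0,i}\Big).$$

Suppose that $P_i\le\frac13\,10^i(i+1)!$ for $i\le j$, as is true for $j=1$. Equations (21) and (22) then give $P_{j+1}\le2\sigma(\frac1{64}+\frac1{150})\,10^{j+1}(j+2)!$. This continues the induction and proves

$$P_j\le\frac{\sigma}{22}\,10^j\,(j+1)!\qquad(j\ge2). \tag{26}$$

### C. Convergence

Let $N\ge7$. Then the physical $\kappa$ is strictly smaller than $\kappa_1$, and $\eta\le432^{-1/2}$. For complex $\tau$ and $\delta$, consider

$$F(\tau,\delta)=\delta+\mu_2\tau+\tau^2\big\langle\xi,\{Q[h(\tau)-e_0-\delta]Q\}^{-1}\xi\big\rangle .$$

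If $|\tau|\le\kappa_1$ and $|\delta|\le\nu/4$, the operator in braces has real part at least $\nu/4$. So $F$ is analytic there, and Eq. (17) gives

$$|F-\delta|\le\nu\Big[\frac52\,\frac{|\tau|}\nu+54\,\frac{|\tau|^2}{\nu^2}\Big].$$

For $|\tau|\le\kappa$ the bracket is below $0.246$. It therefore stays below $\frac14$ on a slightly larger disk. For every $\tau$ in that disk, Rouché's theorem gives exactly one zero $\delta(\tau)$ of $F$ with $|\delta|<\nu/4$. This zero is simple, and hence analytic in $\tau$.

For real $\tau\in[0,\kappa]$, Eq. (24) shows that $e(\tau)-e_0$ is a zero of $F$ with modulus below $\nu/4$. It must equal $\delta(\tau)$. Consequently $\sum_je_j\kappa^j$ converges absolutely to $e(\kappa)$ at the physical value of $\kappa$.

## VI. Quantum correction to the Josephson frequency

With $q$ and $\kappa$ from Eq. (3) and the coefficients of Sec. III, define

$$\hbar\Omega^{[j]}=U\sum_{i=0}^{j-1}\big(e_i^+-e_i^-\big)\kappa^i .$$

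In particular, Eqs. (8) and (10) give the closed formula

$$\boxed{\ \hbar\Omega^{[2]}=U\left\{\frac{a_+-a_-}{4}-\frac{\kappa}{24}\Big[(a_++6q-1)\,a_+'-(a_-+6q-1)\,a_-'\Big]\right\}\ } \tag{27}$$

where $(a_-,a_+)=(a_0,b_2)$ for even $N$ and $(b_1,a_1)$ for odd $N$, all evaluated at $q$.

**Theorem.** *Let $J,U>0$ and $N\ge3$.*

*(a) For every $j\ge1$,*

$$\Big|\frac{\Omega^{[j]}}{\Omega}-1\Big|\le(j+1)!\,(10\eta)^j\le(j+1)!\Big(\frac4{N+1}\Big)^j .$$

*(b) The closed formula (27) satisfies*

$$\Big|\frac{\Omega^{[2]}}{\Omega}-1\Big|\le64\eta^2\le\frac{10}{(N+1)^2},\qquad \hbar\,|\Omega^{[2]}-\Omega|\le\frac{27\,U\kappa^2}{\max(\nu,\,4\nu-19)} .$$

*(c) If $N\ge7$, the series converges absolutely and $\Omega^{[j]}\to\Omega$ as $j\to\infty$.*

*Proof.* By Eq. (7), the relative error is $\kappa^j|\rho_j^+-\rho_j^-|/\Delta$, and $\kappa^j|\rho_j^\pm|=\nu\eta^jP_j^\pm$. Equations (13) and (17) give

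$$\frac{\nu\sigma}{\Delta}\le\frac{10}{7}\,\frac{\sigma}{\nu}\big(\sqrt{\nu^2+1}+1\big)<8.7 ,$$

the middle expression being largest at $\nu^2=\sqrt{27/2}$.

For $j\ge2$, part (a) follows from Eqs. (26) and (4), because $2\times8.7/22<1$. For $j=1$ the two remainders have the same sign, so Eq. (25) bounds the error by $1.72\times8.7\,\eta<20\eta$.

The remainders $\rho_2^\pm$ also have the same sign. Equations (24) and (15) therefore give $|\rho_2^+-\rho_2^-|\le2\sigma^2/\max(\nu,4\nu-19)$. This proves the second bound in (b). It also bounds the relative error by $2\sigma\times8.7\,\eta^2\le64\eta^2$, and Eq. (4) completes (b). Part (c) was proved in Sec. V C. ∎

Choosing $j=\lfloor(N+1)/4\rfloor$ in (a) and using Stirling's bound gives a relative error $O(N^{3/2}e^{-N/4})$, with a constant independent of $J$ and $U$.

## VII. Comparison with earlier approximations

The large-$q$ expansion of the Mathieu characteristic values (Ref. [16], Eq. 28.8.1) holds to all orders and begins

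$$e_0=p\nu-\frac{4p^2+1}{32}-\frac{4p^3+3p}{256\,\nu}+O(\nu^{-2}).$$

It may be differentiated term by term. Indeed, since $\|x\|\le1$ and $\Gamma\ge\nu/2$, every $q$-derivative of $e_0$ is bounded for $q\ge1$. Landau's inequality $\|g'\|_\infty^2\le4\|g\|_\infty\|g''\|_\infty$ then applies to the remainders of the expansion on half-lines.

Equations (10) and (11) now give, up to $O(\nu^{-2})$,

$$e_1=-\frac{3(4p^2+1)}{32}+\frac{4p^3+11p}{128\,\nu},\qquad e_2^-=-\frac{21}{128\,\nu},\qquad e_2^+=-\frac{165}{128\,\nu}.$$

Together with Eq. (26) for $j=3$, this yields

$$\frac{\hbar\Omega}{U}=\nu-\frac{1+3\kappa}{4}-\frac{1-3\kappa+18\kappa^2}{16\,\nu}+O(\nu^{-2}). \tag{28}$$

As a check, for $N=3$ the exact gap is $\Delta=\lambda+\sqrt{\lambda^2+\lambda+1}-\sqrt{\lambda^2-\lambda+1}$. This and Eq. (28) both equal $\lambda+1+O(\lambda^{-2})$ at large $\lambda$.

Fix $\Lambda>0$ and put $t=\sqrt{1+\Lambda}$. Equation (28) reduces to an ordinary large-$N$ expansion of the type obtained in Ref. [8]:

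$$\frac{\Omega}{\omega_J}=1-\frac{(t^2-1)(t^2-2t+3)}{4Nt^3}+O(N^{-2}).$$

The imbalance-only and phase-only frequencies, as given in Eqs. (32) and (33) of Ref. [7], are

$$\Omega^{(z)}=\omega_J\sqrt{1-\frac{2\Lambda-1}{2Nt^3}},\qquad \Omega^{(\phi)}=\omega_J\sqrt{1-\frac{\Lambda+3}{2Nt}} .$$

The three approximations therefore have the relative errors

$$\begin{aligned}\Omega^{(z)}/\Omega-1&=\frac{t^3-2t^2+2}{4Nt^2}+O(N^{-2}),\\ \Omega^{(\phi)}/\Omega-1&=-\frac{2t^3-2t+3}{4Nt^3}+O(N^{-2}),\\ \Omega^{[2]}/\Omega-1&=\frac{9\Lambda^2}{8N^2(1+\Lambda)^3}+O(N^{-3}).\end{aligned} \tag{29}$$

The polynomials in the first two lines are positive for all $t\ge1$. Thus neither one-loop formula has the correct $1/N$ term at any $\Lambda$. The last line equals $1/(6N^2)$ to leading order at $\Lambda=2$, so the power of $N$ in part (b) is sharp.

Consider $N=40$ and the values $\Lambda=1,10,40,80$ studied in Ref. [7]. The leading imbalance-only errors in Eq. (29) are about $0.26\%$, $0.94\%$, $2.8\%$ and $4.4\%$. The leading phase-only errors are about $1.2\%$ to $1.3\%$. For Eq. (27), the second bound in (b), combined with $\Delta\ge\nu-\frac54$, guarantees an error below $0.06\%$ in all four cases.

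The difference is larger in the Fock limit $J/U\to0$. There the exact gap tends to $U$ for even $N$ and behaves as $J(N+1)$ for odd $N$. Equation (27) reproduces both limits. In contrast, $\hbar\Omega^{(z)}$ behaves as $\sqrt{2JUN}$, and $\Omega^{(\phi)}$ becomes imaginary.

## VIII. Conclusions

We have expressed the quantum Josephson frequency as a convergent series built from the spectrum of a pendulum, with explicit error bounds at every order. The zeroth order contains the exact harmonic frequency of the phase potential and the full periodicity in the phase. The remaining perturbation is controlled by a parameter smaller than $0.39/(N+1)$ at every interaction strength. One formula therefore covers the Rabi, Josephson and Fock regimes, and no choice between phase and imbalance is needed.

The results concern the lowest gap of a symmetric junction with repulsive interactions, and the constants in the bounds are not optimal. The amplitude modulation seen in Ref. [7] involves higher levels. The recursion (9) applies to those levels as well, but uniform error bounds for them would require an extension of the separation estimate (14).
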